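\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\Id{{\rm Id}}
\def\Ai{{\rm Ai}}
\def\Tr{\mathop{\rm Tr}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\la{\langle}
\def\ra{\rangle}
\def\QED{ {\bf Q.E.D.}\par\vskip 4pt}

\begin{document}

\begin{center}
{\Large\bf Integrable kernel approach to stationary KPZ correlations;\\[3pt]
the long--time decay of the structure function.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
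We determine the decay of the Fourier transform $\widehat f$ of the
Pr\"ahofer--Spohn scaling function, which governs the relaxation of a Fourier mode
in stationary KPZ growth. Away from a small exceptional set,
$\log|\widehat f(k)|$ equals $-\frac{\sqrt2}{3}k^{3/2}$ plus a negative correction
of exact order $k^{3/4}$, and $\widehat f$ changes sign
$\frac{\sqrt2}{3\pi}K^{3/2}+O(K^{3/4})$ times on $[0,K]$. This excludes the
stretched exponential relaxation predicted by mode--coupling theory. It also shows
that the rate $\frac12$, fitted numerically by Pr\"ahofer and Spohn, is not the
asymptotic one. The proof uses the Fourier conjugation of Bertola and Cafasso to
continue the Baik--Rains distribution in both of its variables.

\tableofcontents

\section{Introduction and description of results}

Pr\"ahofer and Spohn, in \cite{PS}, identified the universal function that describes
space--time correlations of a stationary interface in the one--dimensional
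Kardar--Parisi--Zhang (KPZ) class. Let $F_y$ be the Baik--Rains distribution
\cite{BR} with spatial parameter $y$, normalized as in \cite{PS,BFP}, and put
\begin{equation}\label{defs}
g(y):=\int_\R r^2\,\d F_y(r),\qquad f(y):=\frac14g''(y),\qquad
\widehat f(k):=\int_\R \e^{iky}f(y)\,\d y .
\end{equation}
On large scales the two--point function of the slope is proportional to
$(bt)^{-2/3}f(x/(bt)^{2/3})$, with a model--dependent constant $b$ (for the totally
asymmetric exclusion process see \cite{FS06,BFP2}). The mode with wave number $p$
therefore has autocorrelation $\widehat f(\tau^{2/3})$, where $\tau=b|p|^{3/2}t$.
This paper is about the way in which this \emph{structure function} tends to zero.

Two incompatible answers have been proposed. Mode--coupling and related
self--consistent theories predict a stretched exponential $\e^{-c\tau^{2/3}}$, that
is $\e^{-ck}$ \cite{CM1,SE}, with superimposed oscillations \cite{CM2}. The
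simulations in \cite{KS} were interpreted in favour of this law. Pr\"ahofer and
Spohn computed $f$ to very high precision and matched its Fourier transform with
\begin{equation}\label{fit}
10.9\,k^{-9/4}\sin\big(\tfrac12k^{3/2}-1.937\big)\,\e^{-\frac12k^{3/2}},
\end{equation}
see \cite[(5.21)]{PS}. An approximate renormalization group calculation also gives a
damped oscillation on the scale $k^{3/2}$ \cite{CCDW,KCW}. As far as we know, no
decay rate has been proved. Rigorous estimates such as the exit point bounds of
\cite{EJS} concern large real $y$. They give no upper bound for $\widehat f$, which
is small because of cancellations.

We prove that neither $\e^{-ck}$ nor (\ref{fit}) is the asymptotic law. The damping
rate and the frequency are both equal to
\[
\omega:=\frac{\sqrt2}{3}=0.4714\ldots
\]
More precisely (for details see Theorem \ref{main}),
\begin{gather}
\exp\big(-\omega k^{3/2}-Ck^{3/4}\big)\le|\widehat f(k)|\le
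\exp\big(-\omega k^{3/2}-ck^{3/4}\big),\label{res1}\\
\#\{\hbox{sign changes of $\widehat f$ on $[0,K]$}\}
=\frac\omega\pi K^{3/2}+O(K^{3/4}).\label{res2}
\end{gather}
The upper bound holds for all large $k$. The lower bound holds outside a set whose
relative measure can be made arbitrarily small by increasing $C$; some exception is
needed, since $\widehat f$ has zeros. Thus a mode relaxes like
$\e^{-\omega\tau}$, times a further factor that is a stretched exponential in
$\sqrt\tau$. As an application we locate the singularities of the frequency spectrum
that are closest to the real axis (Proposition \ref{freq}).

The method comes from the work of Bertola and Cafasso \cite{BC1,BC2}. They conjugate
the Airy operator by a Fourier transform and factor it through contours in the
complex plane. The result is an integrable operator in the sense of
Its--Izergin--Korepin--Slavnov \cite{IIKS}. We apply this to the operator in the
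Baik--Rains formula. The position $y$ then becomes the spectral parameter, and it
enters only through rational factors that are bounded away from the contour. This
leads to the decomposition (Theorem \ref{decomp})
\[
g(y)=2\e^{-y^3/3}N(y)+2\e^{y^3/3}N(-y)+P(y).
\]
Here $P$ grows polynomially in a sector around the imaginary axis, and $N$ is an
entire function that grows with order at most $3/2$ outside a narrow sector around
the positive axis. The constant $\omega$ comes from the saddle point of
$\e^{iky-y^3/3}$. A function with such slow growth in so wide a sector cannot be too
small, and this gives the lower bound.

We do not determine the coefficient of $k^{3/4}$ in (\ref{res1}). Our statements
concern the scaling function, and not the decay at fixed wave number in a microscopic
model. Throughout, $C$ and $c$ denote positive constants that may change from line
to line.

\section{The Baik--Rains kernel}

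For $s\in\R$ let $A=A_s$ be the operator on $L^2(0,\infty)$ with kernel
$\Ai(s+u+v)$. It is self--adjoint and of trace class, and $\|A\|<1$. Put
\[
\theta(z)=\theta_s(z):=\frac{z^3}3-sz,\qquad
d_\pm(s):=\det(\Id\mp A),\qquad F:=d_+d_-=\det(\Id-A^2).
\]
Then $F$ is the GUE Tracy--Widom distribution. We write
$\la\varphi,\psi\ra=\int_0^\infty\varphi\psi$, without conjugation, and
$e_y(u):=\e^{yu}$. For every $y\in\C$ the function $Ae_y$ decays faster than any
exponential. Hence
\begin{align}
D_\pm(s;y,y')&:=d_\pm\,\la e_y,\pm A(\Id\mp A)^{-1}e_{y'}\ra\nonumber\\
&\phantom{:}=\pm d_\pm\la e_y,Ae_{y'}\ra
+d_\pm\la Ae_y,(\Id\mp A)^{-1}Ae_{y'}\ra\label{defD}
\end{align}
is well defined by the second line and is entire in $y$ and $y'$. With the same
convention we set
\begin{align}
Q(s,y)&:=F\la e_y,A(\Id-A^2)^{-1}e_y\ra
=\tfrac12\big(d_-D_+-d_+D_-\big)(s;y,y),\label{defQ}\\
R(s,y)&:=F\la e_y,A^2(\Id-A^2)^{-1}e_{-y}\ra
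=\tfrac12\big(d_-D_++d_+D_-\big)(s;y,-y).\label{defR}
\end{align}
We use two known facts, both recalled in Appendix \ref{known}. The first is that,
for real $y$, one has $F_y(r)=\partial_rG(r+y^2,y)$ with
\begin{equation}\label{BR}
G(s,y)=(s-y^2)F(s)+\e^{-\theta(y)}Q(s,y)+\e^{\theta(y)}Q(s,-y)-2R(s,y).
\end{equation}
The second is the tail bound
\begin{equation}\label{tails}
0<d_\pm(s)\le C\e^{-c|s|^3},\qquad s\le0 .
\end{equation}

Fix an angle $\alpha\in(\frac\pi6,\frac\pi5)$. For $\rho\ge1$ let $\gamma_\rho$
consist of the two rays $\rho+\e^{\pm i\alpha}\R_+$, oriented upwards, and let
$\d\mu(z):=\e^{\theta(z)}\d z/2\pi i$. The main result of this section expresses the
functions above through the Cauchy determinant
\[
C_n(z):=\det\Big[\frac1{z_i+z_j}\Big]_{i,j=1}^n
=\prod_{i=1}^n\frac1{2z_i}\prod_{i<j}\Big(\frac{z_i-z_j}{z_i+z_j}\Big)^2 .
\]

\begin{theorem}\label{series}
If $y$ and $y'$ lie to the left of $\gamma_\rho$, then
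\begin{align}
d_\pm(s)&=1+\sum_{n\ge1}\frac{(\mp1)^n}{n!}\int_{\gamma_\rho^n}
C_n(z)\prod_{i=1}^n\d\mu(z_i),\label{sd}\\
D_\pm(s;y,y')&=\sum_{n\ge1}\frac{(\mp1)^n}{n!}\int_{\gamma_\rho^n}
C_n(z)W_n(z)\prod_{i=1}^n\d\mu(z_i),\label{sD}
\end{align}
where
\[
W_n(z):=-\sum_{j=1}^n\frac{2z_j}{(z_j-y)(z_j-y')}\prod_{i<j}m(z_i),\qquad
m(z):=\frac{(z+y)(z+y')}{(z-y)(z-y')}.
\]
The series converge for all $s\in\C$. They continue $d_\pm$, $D_\pm$, $Q$ and $R$ to
entire functions of $s$, which do not depend on $\rho$.
\end{theorem}

\begin{remark}\label{RH}
Place one copy of the operator $\K$ from the proof below on $\gamma_\rho$, and one on
$-\gamma_\rho$. This gives the one--time case of the integrable operator of
\cite{BC1,BC2}. Its Riemann--Hilbert problem, with both contours oriented upwards,
has the jumps
$\left[\begin{smallmatrix}1&\e^{\theta}\\0&1\end{smallmatrix}\right]$ on
$\gamma_\rho$ and
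$\left[\begin{smallmatrix}1&0\\-\e^{-\theta}&1\end{smallmatrix}\right]$ on
$-\gamma_\rho$. Between the contours, $R/F$ and $Q/F$ are the $(1,1)$ and $(1,2)$
entries of $\Gamma^{-1}\Gamma'$, where $\Gamma(y)$ is the solution. The $(1,2)$ entry
has no jump across $-\gamma_\rho$, which explains why $Q$ can be controlled in a very
wide sector. The proofs use only the series (\ref{sd}), (\ref{sD}).
\end{remark}

\noindent\emph{Proof:}
We have $\Ai(s+u+v)=\int_{\gamma_\rho}\e^{-z(u+v)}\d\mu(z)$. Hence $A=\G\circ\F$,
where
\[
(\F\varphi)(z):=\e^{\theta(z)/2}\int_0^\infty\e^{-zv}\varphi(v)\,\d v,\qquad
(\G\psi)(u):=\int_{\gamma_\rho}\e^{\theta(z)/2-zu}\psi(z)\frac{\d z}{2\pi i}
\]
are Hilbert--Schmidt operators between $L^2(0,\infty)$ and $L^2(\gamma_\rho)$. The
operator $\K:=\F\circ\G$ has the kernel
\[
\K(z,z')=\frac1{2\pi i}\,\frac{\e^{(\theta(z)+\theta(z'))/2}}{z+z'} .
\]
Since $d_\pm=\det(\Id\mp\K)$, formula (\ref{sd}) is the Fredholm expansion.

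Suppose first that $\Re y,\Re y'<0$. Then $\F e_{y'}=\e^{\theta/2}/(z-y')$, and
$A(\Id\mp A)^{-1}=\G(\Id\mp\K)^{-1}\F$. Add to $\K$ the rank one operator
$\psi\mapsto(y+y')\la e_y,\G\psi\ra\F e_{y'}$. This changes the determinant $d_\pm$
into $d_\pm-(y+y')D_\pm$. It changes the factor $1/(z+z')$ in the kernel into
\[
\frac1{z+z'}+\frac{y+y'}{(z-y')(z'-y)}
=\frac{z+y}{z-y'}\cdot\frac1{z+z'}\cdot\frac{z'+y'}{z'-y}.
\]
Therefore $d_\pm-(y+y')D_\pm$ is the series (\ref{sd}) with $\d\mu$ replaced by
$m\,\d\mu$. Now
\[
m(z)-1=\frac{2z(y+y')}{(z-y)(z-y')},
\]
so $1-\prod_im(z_i)=(y+y')W_n$ by telescoping. This proves (\ref{sD}) for such
$y,y'$.

Two points of $\gamma_\rho$ subtend an angle of at most $2\alpha<\pi/2$ at the
origin, so $|C_n|\le1$. Also $|W_n|\le C^n$, locally uniformly for $y,y'$ to the left
of $\gamma_\rho$. Thus the series converge locally uniformly in $s,y,y'$, and the
remaining claims follow by analytic continuation. \QED

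\subsection{Estimates for complex heights and positions}

Define
\[
\Sigma:=\{y\in\C:\ \tfrac\pi5\le|\arg y|\le\pi\}\cup\{0\},\qquad
\beta:=\frac\pi2-\alpha .
\]
Note that $\beta<\pi/3$ and $\beta+\pi/5>\pi/2$.

\begin{prop}\label{est}
Uniformly for $y\in\Sigma$ we have
\begin{align}
|Q(s,y)|&\le C\e^{C|s|^3},&&s\in\C,\label{Qa}\\
|Q(s,y)|&\le C_\rho\,\e^{-\rho\Re s},&&|\arg s|\le\beta,\ \hbox{ for every }\rho\ge1,
\label{Qb}\\
|Q(s,y)|&\le C\e^{-c|s|^3},&&s\le0.\label{Qc}
\end{align}
The same bounds hold for $R$, uniformly for $y\in\Sigma\cap(-\Sigma)$. They hold for
both $Q$ and $R$ uniformly on compact sets of $y$.
\end{prop}

\noindent\emph{Proof:}
For $y\in\Sigma$ and $z\in\gamma_\rho$ we have
$|z-y|\ge\sin(\frac\pi5-\alpha)\max(|z|,|y|)$. Hence
\begin{equation}\label{W}
|W_n|\le C^n\qquad\hbox{for }y,y'\in\Sigma,\hbox{ with $C$ independent of }\rho\ge1 .
\end{equation}
The same is true for $|y|,|y'|\le L$ and $\rho\ge\max(1,2L)$. Apart from this lower
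limit on $\rho$ the two cases are identical, so we treat $y,y'\in\Sigma$.

If $|\arg s|\le\beta$, then $\Re(sz)\ge\rho\Re s$ on $\gamma_\rho$, and so
$\int|\d\mu|\le C_\rho\e^{-\rho\Re s}$. Together with $|C_n|\le1$ and (\ref{W}), this
gives $|d_\pm|\le C$ and $|D_\pm|\le C_\rho\e^{-\rho\Re s}$. This proves (\ref{Qb}).

For general $s$ take $\rho=\max(1,|s|^{1/2})$. Write $z=\rho\zeta$ with
$\zeta\in\gamma_1$, and let $t=|\zeta|\ge1$. Since $\cos3\alpha<0$, there are
$C_0,c_0>0$ such that
\begin{equation}\label{theta}
\Re\theta(z)\le\rho^3(C_0-2c_0t^3).
\end{equation}
With $c_1:=\cos2\alpha>0$, and using $t_i+t_j\le2t_it_j$, we find
\[
\Big|\frac{z_i-z_j}{z_i+z_j}\Big|^2
=1-\frac{4\Re(z_i\bar z_j)}{|z_i+z_j|^2}\le1-\frac{c_1}{t_it_j}.
\]
Consequently, for every $\Lambda>0$,
\[
|C_n|\le\exp\Big(\frac{c_1n}2-\frac{c_1}2\Big(\sum_i\frac1{t_i}\Big)^2\Big)
\le\exp\Big(\frac{c_1n}2+\frac{\Lambda^2}{2c_1}-\Lambda\sum_i\frac1{t_i}\Big).
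\]
Take $\Lambda=C_1\rho^3$, with $C_1$ so large that $C_0-c_0t^3-C_1/t\le0$ for all
$t\ge1$. Then
\[
\int_{\gamma_\rho^n}|C_n|\prod_i|\d\mu(z_i)|
\le\e^{C\rho^6}\Big(C\int_{\gamma_1}\rho\,\e^{-c_0\rho^3|\zeta|^3}|\d\zeta|\Big)^n
\le\e^{C\rho^6}C^n .
\]
Summing the series gives (\ref{Qa}).

Finally let $s\le0$, with the same $\rho$. By continuation from $\Re y,\Re y'<0$,
\[
(Ae_y)(u)=\int_{\gamma_\rho}\frac{\e^{-zu}\,\d\mu(z)}{z-y},\qquad
\la e_y,Ae_{y'}\ra=\int_{\gamma_\rho}\frac{\d\mu(z)}{(z-y)(z-y')}.
\]
By (\ref{theta}), both $\|Ae_y\|$ and $|\la e_y,Ae_{y'}\ra|$ are at most
$C\e^{C|s|^{3/2}}$. The eigenvalues $a_j$ of $A$ satisfy
$0<1\mp a_j\le\e^{\mp a_j}$, and $\Tr A=\frac12\int_s^\infty\Ai$ is bounded in $s$.
Hence
\[
\|d_\pm(\Id\mp A)^{-1}\|\le\e^{1+|\Tr A|}\le C .
\]
So (\ref{defD}) gives $|D_\pm|\le C\e^{C|s|^{3/2}}$. In (\ref{defQ}) and
(\ref{defR}) each $D_\pm$ is multiplied by $d_\mp$, and (\ref{tails}) yields
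(\ref{Qc}). \QED

\section{The scaling function in the complex plane}

Let $\chi$ be a random variable with distribution $F$, and define
\[
N(y):=\int_\R\e^{sy}Q(s,y)\,\d s,\qquad
P(y):=-\E(\chi-y^2)^2-4\int_\R R(s,y)\,\d s .
\]
By Proposition \ref{est} both functions are entire, and they are real on the real
axis.

\begin{theorem}\label{decomp}
The function $g$ extends to an even entire function, and
\begin{equation}\label{three}
g(y)=2\e^{-y^3/3}N(y)+2\e^{y^3/3}N(-y)+P(y).
\end{equation}
Moreover
\begin{align}
|P(y)|&\le C(1+|y|)^4,&&y\in\Sigma\cap(-\Sigma),\label{Pb}\\
|N(y)|&\le C\e^{C|y|^{3/2}},&&y\in\Sigma,\label{Na}\\
|N(y)|&\le C,&&\tfrac\pi5\le|\arg y|\le\tfrac\pi2,\label{Nb}\\
|N(y)|&\le C\e^{-c|y|^{3/2}},&&\tfrac\pi5\le\arg y\le\tfrac\pi3.\label{Nc}
\end{align}
\end{theorem}

\noindent\emph{Proof:}
Let $y$ be real and let $\chi_y$ have distribution $F_y$. By (\ref{BR}) and
Proposition \ref{est}, the difference $G(s,y)-(s-y^2)_+$ tends to zero rapidly as
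$s\to\pm\infty$. The limit at $-\infty$ shows that $G(r+y^2,y)=\E(r-\chi_y)_+$. The
limit at $+\infty$ then shows that $\E\chi_y=0$. It follows that
\begin{equation}\label{var}
g(y)=2\int_\R\big[G(s,y)-(s-y^2)_+\big]\d s .
\end{equation}
We also have $2\int_\R[(s-y^2)F(s)-(s-y^2)_+]\,\d s=-\E(\chi-y^2)^2$. Inserting
(\ref{BR}) into (\ref{var}) gives (\ref{three}). The right side is even because $R$
is even in $y$. The bound (\ref{Pb}) follows from Proposition \ref{est}.

If $\Re y\le0$, then (\ref{Qb}) and (\ref{Qc}) give
\[
|N(y)|\le C+C\int_0^\infty\e^{t|y|-ct^3}\d t\le C\e^{C|y|^{3/2}} .
\]
If $\frac\pi5\le\arg y\le\frac\pi2$, we rotate the half--line $s\ge0$ to the ray
$\arg s=\beta$. This is allowed by (\ref{Qb}) with $\rho>|y|/\cos\beta$. Both on this
ray and on the negative axis we have $|\e^{sy}|\le1$, while $Q$ is integrable
uniformly in $y$. This proves (\ref{Nb}) in the upper half--plane, and by conjugation
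in the lower one. It also completes the proof of (\ref{Na}).

For (\ref{Nc}) we deform the path once more. It now runs from $-\infty$ to $-r$, then
along the circle $|s|=r$ in the upper half--plane to $r\e^{i\beta}$, and then along
the ray $\arg s=\beta$. On this path $\arg(sy)\in[\beta+\frac\pi5,\frac{4\pi}3]$, so
$\Re(sy)\le-cr|y|$. Using (\ref{Qa}) on the arc we obtain
\[
|N(y)|\le C(1+r)\,\e^{-cr|y|+Cr^3}.
\]
Now take $r=\varepsilon|y|^{1/2}$ with a small fixed $\varepsilon>0$. \QED

\subsection{The sector around the real axis}

Outside $\Sigma$ the three terms of (\ref{three}) cancel to a large extent, and a
different formula is needed. We put $h(y):=g(y)-2y$.

\begin{prop}\label{real}
For $y=x+i\eta$ with $x\ge4$ we have
\[
|h(y)|\le Cx^2\exp\big(x\eta^2-\tfrac8{27}x^3\big).
\]
\end{prop}

\noindent\emph{Proof:}
We pass to the form of the Baik--Rains formula used in \cite{FS06}. For $\Re y>0$ let
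\[
b(u):=\int_{-\infty}^0\e^{yv}\Ai(s+u+v)\,\d v,\qquad
T:=\int_{-\infty}^0|v|\,\e^{yv}\Ai(s+v)\,\d v .
\]
The identity $\int_\R\e^{yv}\Ai(s+v)\,\d v=\e^{\theta(y)}$ and its $y$--derivative
give
\[
Ae_y=\e^{\theta(y)}e_{-y}-b,\qquad \la e_y,Ae_y\ra=(y^2-s)\e^{\theta(y)}+T .
\]
Let $X:=A(\Id-A^2)^{-1}$. Then
\begin{gather*}
Q(s,y)=F\la e_y,Ae_y\ra+F\la Ae_y,XAe_y\ra,\\
Q(s,-y)=F\la e_{-y},Xe_{-y}\ra,\qquad R(s,y)=F\la Ae_y,Xe_{-y}\ra .
\end{gather*}
Completing the square in (\ref{BR}) we get
\[
G=\e^{-\theta(y)}(T+U),\qquad U:=(F-1)T+F\la b,Xb\ra .
\]
For real $y>0$ we have $\e^{-\theta(y)}T=\int(s-t)_+w(t)\,\d t$, where
$w(t)=\e^{ty-y^3/3}\Ai(t)$. This signed density has mass $1$, mean $y^2$ and variance
$2y$. Hence $\e^{-\theta(y)}T-(s-y^2)_+$ has integral $y$ with respect to $s$, and
(\ref{var}) becomes
\begin{equation}\label{hU}
h(y)=2\e^{-y^3/3}\int_\R\e^{sy}U\,\d s .
\end{equation}

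Let $1\le a\le x-1$. Taking the Airy integral along $\Re z=a$ gives
$|\Ai(t)|\le\e^{a^3/3-at}$ for all real $t$. Therefore $|T|$, $\|b\|$ and the
Hilbert--Schmidt norm of $A$ are all at most $\e^{\theta_s(a)}$. Moreover
$0\le1-F\le\Tr A^2$ and $\|F(\Id-A^2)^{-1}\|\le1$. Thus
\[
|U|\le2\e^{a^3-3as}\qquad\hbox{for all }s\in\R .
\]
Choose $a=1$ for $s\le0$, $a=x/3$ for $0<s\le x^2$, and $a=x/2$ for $s>x^2$. The
integral in (\ref{hU}) then converges locally uniformly for $x\ge4$, so (\ref{hU})
holds there. Its modulus is at most $Cx^2\e^{x^3/27}$, and
$|\e^{-y^3/3}|=\e^{x\eta^2-x^3/3}$. \QED

\subsection{A lower bound on the diagonal}

\begin{prop}\label{diag}
For every large $L$ there is $\eta\in[L/\sqrt2,\sqrt2L]$ such that
\[
|g((1+i)\eta)|\ge\exp\big(\tfrac23\eta^3-C\eta^{3/2}\big).
\]
\end{prop}

\noindent\emph{Proof:}
We first show that $N\not\equiv0$. Otherwise $g=P$ is polynomially bounded on
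$\Sigma\cap(-\Sigma)$. By Proposition \ref{real}, $g$ is polynomially bounded on the
positive axis and is $O(\e^{C|y|^3})$ for $0\le\arg y\le\frac\pi5$. This sector has
opening less than $\pi/3$, so by the Phragm\'en--Lindel\"of principle $g$ is
polynomially bounded in it. By symmetry $g$ is polynomially bounded on $\C$, and is
therefore an even polynomial. This contradicts $g(y)-2y\to0$ as $y\to+\infty$.

Fix $y_0\in(-2,-1)$ with $N(y_0)\ne0$, and consider the disc $|y+L|\le L$, which lies
in $\Sigma$. Its harmonic measure at $y_0$ has the density
\[
\frac{|y_0|\,(2L-|y_0|)}{2\pi L\,|y-y_0|^2}\asymp\frac1{(1+|y|)^2}
\]
with respect to arc length. By (\ref{Na}), the integral of $\log^+|N|$ against this
measure is $O(L^{1/2})$. The left half of the circle has measure at least $c/L$.
Since $\log|N|$ is subharmonic, that half contains a point where
$\log|N|\ge-CL^{3/2}$.

We now apply Lemma \ref{jensen} to $w\mapsto N(Lw)$, with $M=CL^{3/2}$, on the domain
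$\{\frac12<|w|<3,\ |\arg w|>\frac\pi5\}$. The compact set is the union of the
rescaled half circle and the segment $I=\e^{i\pi/4}[1,2]$. We find
$\int_I\big|\log|N(Lw)|\big|\,|\d w|\le CL^{3/2}$. Hence there is a point
$y=(1+i)\eta\in LI$ with $|N(y)|\ge\e^{-C\eta^{3/2}}$.

At this point $|\e^{-y^3/3}|=\e^{2\eta^3/3}$. By (\ref{Pb}) and (\ref{Na}), the last
two terms of (\ref{three}) are $O(\eta^4)$. The claim follows. \QED

\section{The structure function}

We can now state and prove the main result. Recall that $\omega=\sqrt2/3$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that, for all $k\ge0$,
\[
|\widehat f(k)|\le C\exp\big(-\omega k^{3/2}-ck^{3/4}\big).
\]
\item[(ii)] For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all
sufficiently large $K$,
\[
|\widehat f(k)|\ge\exp\big(-\omega k^{3/2}-C_\varepsilon k^{3/4}\big)
\]
for $k\in[K,2K]$ outside a set of Lebesgue measure at most $\varepsilon K$.
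\item[(iii)] The number of sign changes of $\widehat f$ on $[0,K]$ is
$\frac\omega\pi K^{3/2}+O(K^{3/4})$. The same holds for the number of its distinct
zeros.
\end{enumerate}
In particular
$\displaystyle\lim_{K\to\infty}K^{-3/2}\log\sup_{k\ge K}|\widehat f(k)|=-\omega$.
\end{theorem}

\begin{remark}
The following explanation of (\ref{fit}) is heuristic and is not used below. The
constant $8/27$ of Proposition \ref{real} agrees with the value $0.295(5)$ measured
in \cite{PS} for the tail of $f$. A saddle point evaluation with the tail
$\e^{-8y^3/27}$ gives $\e^{-(1-i)k^{3/2}/2}$, which is the exponent in (\ref{fit}).
But that saddle lies on the ray $\arg y=\pi/4$. There $g$ is much larger than the
continuation of such a tail, by Proposition \ref{diag}. The difference
$(\frac12-\omega)k^{3/2}$ stays below $k^{3/4}$ up to $k\approx110$, so a fit over a
moderate range cannot be expected to detect it.
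\end{remark}

The proof occupies the next two subsections.

\subsection{The envelope}

By (\ref{three}), (\ref{Pb}) and (\ref{Nb}) we have $h(it)=O(t^4)$ as $t\to+\infty$.
On the positive axis $h$ decays faster than any exponential, by Proposition
\ref{real}, and so do its derivatives, by Cauchy's estimates. Hence
\[
\Phi(k):=-\frac{k^2}4\Big(\int_{i\infty}^0+\int_0^{\infty}\Big)\e^{iky}h(y)\,\d y,
\qquad B(k):=\e^{-\frac23(ik)^{3/2}}\Phi(k)
\]
are analytic for $\Re k>0$. Note that $\frac23(ik)^{3/2}=-\omega(1-i)k^{3/2}$.

\begin{prop}\label{env}
For $k>0$,
\begin{equation}\label{rep}
\widehat f(k)=2\e^{-\omega k^{3/2}}\Re\big[\e^{i\omega k^{3/2}}B(k)\big].
\end{equation}
There is $\delta\in(0,\frac\pi4)$ such that
\begin{equation}\label{Bup}
|B(k)|\le C\e^{-c|k|^{3/4}},\qquad|\arg k|\le\delta,\quad|k|\ge1 .
\end{equation}
Moreover, for every large $K$,
\begin{equation}\label{Blow}
\max_{K/2\le k\le6K}|B(k)|\ge\e^{-CK^{3/4}} .
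\end{equation}
\end{prop}

\noindent\emph{Proof:}
The function $f=h''/4$ is even, and $h'(0)=-2$. Two integrations by parts give
\[
\widehat f(k)=1-\frac{k^2}2\Re\int_0^\infty\e^{iky}h(y)\,\d y .
\]
Since $g(it)$ is real,
\[
\Re\int_{i\infty}^0\e^{iky}h(y)\,\d y
=\Re\Big[-i\int_0^\infty\e^{-kt}\big(g(it)-2it\big)\d t\Big]=-\frac2{k^2}.
\]
Thus $\widehat f=2\Re\Phi$, which is (\ref{rep}).

For (\ref{Bup}) we may assume that $|k|$ is large. Write $\sqrt{ik}=\xi+i\eta$, so
that $k=2\xi\eta+i(\eta^2-\xi^2)$. By taking $\delta$ small we make $\xi/\eta$ as
close to $1$ as we wish. Proposition \ref{real} allows us to move the path so that it
descends from $i\infty$ to $i\eta$ and then follows the half--line $y=x+i\eta$,
$x\ge0$. The vertical part contributes $O(\e^{-c\eta^3})$ to $B$. On the horizontal
part
\begin{equation}\label{weight}
\big|\e^{iky-\frac23(ik)^{3/2}}\big|
=\exp\big(-\tfrac23\xi^3+x(\xi^2-\eta^2)\big).
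\end{equation}
We split this part at $x=\kappa\eta$, where $\kappa:=\cot\frac\pi5=1.376\ldots$

Let $x\ge\kappa\eta$. Then $x/\xi\ge4/3$ if $\delta$ is small. By Proposition
\ref{real}, the product of (\ref{weight}) and $|h(y)|$ is at most
\[
Cx^2\e^{\xi^3p(x/\xi)},\qquad p(t):=t-\tfrac8{27}t^3-\tfrac23 .
\]
The polynomial $p$ decreases on $[\frac43,\infty)$, and $p(\frac43)=-\frac{26}{729}$.
So $p(t)\le-ct^3$ there, and this range contributes $O(\e^{-c\eta^3})$.

Let $0\le x\le\kappa\eta$. Then $\pm y\in\Sigma$ and $|\e^{y^3/3}|\le1$. By Theorem
\ref{decomp},
\[
h(y)=2\e^{-y^3/3}N(y)+O\big(\e^{C\eta^{3/2}}\big).
\]
For small $\delta$ the weight (\ref{weight}) is at most $\e^{-\eta^3/2}$, so the
error term contributes $O(\e^{-c\eta^3})$. For the main term we have exactly
\[
\big|\e^{iky-\frac23(ik)^{3/2}-y^3/3}\big|
=\exp\big(-\tfrac13(x-\xi)^2(x+2\xi)\big)\le1 .
\]
For $x\le\eta/\sqrt3$ this factor is at most $\e^{-c\eta^3}$, and $N$ is bounded by
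(\ref{Nb}). For $\eta/\sqrt3\le x\le\kappa\eta$ we have
$|N(y)|\le C\e^{-c\eta^{3/2}}$ by (\ref{Nc}). Since $\eta\asymp|k|^{1/2}$, this
proves (\ref{Bup}). Part (i) of Theorem \ref{main} follows from (\ref{rep}) and
(\ref{Bup}).

By part (i), the Fourier inversion formula for $f$ holds for all complex $y$. It
gives
\[
\sup_{|\Im y|\le\eta}|f(y)|\le S(\eta):=
\int_0^\infty\e^{k\eta}|\widehat f(k)|\,\d k .
\]
Take $\eta$ from Proposition \ref{diag} with $L=\sqrt K$. Since
$g(y)=g(0)+4\int_0^y(y-y')f(y')\,\d y'$, we get
\[
S(\eta)\ge\exp\big(\tfrac23\eta^3-C\eta^{3/2}\big).
\]
Now $k\eta-\omega k^{3/2}=\eta^3q(k/\eta^2)$, where $q(t)=t-\omega t^{3/2}$ is
strictly concave and has its maximum $\frac23$ at $t=2$. By (i), the values
$k\notin[\eta^2,3\eta^2]$ contribute only $O(\e^{(2/3-c)\eta^3})$ to $S(\eta)$. So
some $k\in[\eta^2,3\eta^2]\subset[K/2,6K]$ satisfies
\[
|\widehat f(k)|\,\e^{\omega k^{3/2}}\ge\e^{-C\eta^{3/2}} .
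\]
In view of (\ref{rep}) this is (\ref{Blow}). \QED

\subsection{The oscillations}

It remains to prove parts (ii) and (iii) of Theorem \ref{main}. On the positive axis
$\Im(B'/B)$ extends real--analytically through the zeros of $B$. Hence we can write
$B=B_0\e^{i\vartheta}$ with $B_0$ and $\vartheta$ real and real--analytic, and with
$\vartheta'=\Im(B'/B)$. Then
\begin{equation}\label{polar}
\widehat f(k)=2\e^{-\omega k^{3/2}}B_0(k)\cos\psi(k),\qquad
\psi(k):=\omega k^{3/2}+\vartheta(k).
\end{equation}
Apply Lemma \ref{jensen} to $w\mapsto B(Kw)$ with $M=CK^{3/4}$, on the domain
\[
\Omega:=\{\tfrac14<|w|<7,\ |\arg w|<\delta/2\}
\]
and with the compact set $[\frac12,6]$. Its hypotheses are (\ref{Bup}) and
(\ref{Blow}). We conclude that $B$ has $O(K^{3/4})$ zeros in $[K,2K]$, and that
\begin{equation}\label{L1}
\int_K^{2K}\big|\log|B|\big|\,\d k\le CK^{7/4},\qquad
\int_K^{2K}|\vartheta'|\,\d k\le CK^{3/4}.
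\end{equation}

We also need to count the zeros of $\psi'$. Put
$B^*(k):=\overline{B(\bar k)}$ and
\[
Z:=\tfrac32\omega\sqrt k\,BB^*+\frac{B'B^*-B(B^*)'}{2i}.
\]
On the real axis $Z=|B|^2\psi'$. On $K\Omega$ the function $Z$ is analytic, and it is
bounded by (\ref{Bup}) and Cauchy's estimates. By (\ref{L1}) and Markov's inequality,
some $k\in[K,2K]$ has both $|B(k)|\ge\e^{-CK^{3/4}}$ and $\psi'(k)\ge1$. A further
use of Lemma \ref{jensen} shows that $Z$ has $O(K^{3/4})$ zeros in $[K,2K]$.

Thus $[K,2K]$ splits into $O(K^{3/4})$ intervals $I$ in whose interiors neither $B_0$
nor $\psi'$ vanishes. In each of them the zeros of $\widehat f$ are simple, and their
number is $\frac1\pi\int_I|\psi'|+O(1)$. By (\ref{L1}),
\begin{equation}\label{TV}
\int_K^{2K}|\psi'|\,\d k=\omega\big((2K)^{3/2}-K^{3/2}\big)+O(K^{3/4}).
\end{equation}
Sum over the intervals $I$, and then over the dyadic blocks $[2^{-j-1}K,2^{-j}K]$.
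The remaining bounded interval contains finitely many zeros, because $\widehat f$ is
analytic and not identically zero. This proves (iii).

For (ii) let $0<a<1$. By (\ref{L1}), the subset of $[K,2K]$ on which
$\psi'<\omega\sqrt K$ has measure $O(K^{1/4})$. In every period of length $\pi$, the
set where $|\cos|<a$ has length at most $\pi a$. We change variables on each of the
intervals $I$ and use (\ref{TV}). It follows that the part of $[K,2K]$ on which
$\psi'\ge\omega\sqrt K$ and $|\cos\psi|<a$ has measure at most
\[
\frac1{\omega\sqrt K}\sum_I\pi a\Big(\frac1\pi\int_I|\psi'|+2\Big)\le CaK .
\]
By (\ref{L1}) again, the set on which $|B|<\e^{-K^{3/4}/a}$ has measure at most
$CaK$. Outside these three sets (\ref{polar}) gives
\[
|\widehat f(k)|\ge2a\exp\big(-\omega k^{3/2}-K^{3/4}/a\big).
\]
Taking $a$ to be a small multiple of $\varepsilon$ proves (ii). The limit stated at
the end of the theorem follows from (i) and (ii), since for large $K$ the interval
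$[K,(1+2\varepsilon)K]$ contains a non--exceptional point. \QED

\subsection{The frequency spectrum}

The dynamical structure factor is described in frequency space by the function
\[
\mathring f(\nu):=\int_\R\e^{i\nu\tau}\widehat f(|\tau|^{2/3})\,\d\tau .
\]
The connection between its complex singularities and the decay of $\widehat f$ is
discussed in \cite{KCW}. We can now identify the nearest ones.

\begin{prop}\label{freq}
The function $\mathring f$ is analytic in the strip $|\Im\nu|<\omega$. Its singular
points on the boundary of the strip are exactly the four points
$\omega(\pm1\pm i)$. They are not poles: $\mathring f$ and each of its derivatives
remain bounded in the strip.
\end{prop}

\noindent\emph{Proof:}
Analyticity and boundedness in the strip follow from Theorem \ref{main}(i). Let
$H(p):=\int_1^\infty\e^{-p\tau}B(\tau^{2/3})\,\d\tau$ and
$H^*(p):=\overline{H(\bar p)}$. By (\ref{rep}), up to an entire function,
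\[
\mathring f(\nu)=\sum_\pm\big[H(\omega-i\omega\pm i\nu)
+H^*(\omega+i\omega\pm i\nu)\big].
\]
By (\ref{Bup}) the path in $H$ can be rotated to $1+\e^{\pm i\delta}\R_+$. So $H$
continues to $|\arg p|<\frac\pi2+\delta$, and $|H(p)|\le C|\e^{-p}|/|p|$ for
$|\arg p|\le\frac\pi2+\frac\delta2$. It remains to show that $H$ is singular at
$p=0$.

Suppose it is not. Then, for $\tau>2$, the Laplace inversion integral can be moved to
the two rays that leave a point $-\varepsilon<0$ at the angles
$\pm(\frac\pi2+\frac\delta4)$. This gives $B(\tau^{2/3})=O(\e^{-\varepsilon\tau})$,
which contradicts (\ref{Blow}). \QED

\appendix

\section{The Baik--Rains and Tracy--Widom distributions}\label{known}

We use the expression for $F_y$ in \cite[Definition 1.1 and Theorem 1.2]{BFP}, with
$m=1$, $\tau_1=y$ and $s_1=r$. It is equivalent to the formula of \cite{FS06} and to
the Painlev\'e II formula of \cite{BR,PS}; see the introduction of \cite{BFP}. Put
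$s=r+y^2$ and translate $(r,\infty)$ to $(0,\infty)$. The formula then reads
$F_y(r)=\partial_rG(r+y^2,y)$, where
\[
G=F(s)\Big[s-y^2+\e^{\theta(y)}\la e_{-y},Ae_{-y}\ra
-\la(\Id-A^2)^{-1}\varphi_1,\varphi_2\ra\Big],
\]
\[
\varphi_1=\e^{\theta(y)}A^2e_{-y}-Ae_y,\qquad
\varphi_2=\e^{-\theta(y)}e_y-Ae_{-y}.
\]
Expanding the pairing and using $A+A^3(\Id-A^2)^{-1}=A(\Id-A^2)^{-1}$ gives
(\ref{BR}).

We have $\det(\Id-A_s^2)=F_{\rm GUE}(s)$ by \cite{TW} and
$\det(\Id-A_s)=F_{\rm GOE}(s)$ by \cite{FS05}. As $s\to-\infty$,
\[
\log F_{\rm GUE}(s)\sim-|s|^3/12,\qquad\log F_{\rm GOE}(s)\sim-|s|^3/24,
\]
see \cite{BBD}. Hence $\log d_\pm(s)\sim-|s|^3/24$, which gives (\ref{tails}).

\section{A reminder on zeros of analytic functions}

The next lemma is a form of a classical argument; compare \cite[\S3.9]{Ti}.

\begin{lemma}\label{jensen}
Let $\Omega$ be a bounded simply connected domain and let $E\subset\Omega$ be
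compact. There is $C=C(\Omega,E)$ with the following property. Let $M\ge1$, and let
$\varphi$ be analytic in $\Omega$ with $\sup_\Omega|\varphi|\le\e^M$ and
$\max_E|\varphi|\ge\e^{-M}$. Then $\varphi$ has at most $CM$ zeros in $E$, and for
every segment $I\subset E$
\[
\int_I\big|\log|\varphi|\big|\,|\d w|\le CM .
\]
If $I$ is real, then also $\int_I|\Im(\varphi'/\varphi)|\,\d w\le CM$.
\end{lemma}

\noindent\emph{Proof:}
Choose simply connected domains with
$E\subset\Omega_1\Subset\Omega_2\Subset\Omega$, and a point $w_0\in E$ with
$|\varphi(w_0)|\ge\e^{-M}$. Map $\Omega$ conformally onto the unit disc so that $w_0$
goes to $0$. The image of $\Omega_1$ lies in a smaller disc, whose radius does not
depend on $w_0$. Jensen's formula therefore shows that $\varphi$ has $n\le CM$ zeros
$w_1,\ldots,w_n$ in $\Omega_1$.

Let $\varphi_1:=\varphi/\prod_j(w-w_j)$. The maximum principle on $\Omega_2$ gives
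$|\varphi_1|\le\e^{CM}$ there, and $|\varphi_1(w_0)|\ge\e^{-CM}$. So
$CM-\log|\varphi_1|$ is a nonnegative harmonic function on $\Omega_1$, and its value
at $w_0$ is $O(M)$. By Harnack's inequality, $\log|\varphi_1|$ and
$\varphi_1'/\varphi_1$ are $O(M)$ on $E$.

Each factor $w-w_j$ adds at most a constant to the first integral, and at most $\pi$
to the second. \QED

\end{document}
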